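\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Spanning subdivisions and rainbow trees in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that constant expansion forces spanning subgraphs built from long paths of {\sl exactly prescribed} lengths. Our first result implies that, for a suitable constant $C$, every large $n$-vertex $C$-expander contains every $2$-factor whose cycles have length greater than $1+\log^7 n$, every spanning subdivision of a bounded-degree graph whose edges are replaced by paths of length at least $\log^7 n$, and every bounded-degree spanning tree with at most $n/(10\log^7 n)$ leaves. This extends the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov that $C$-expanders are Hamiltonian, and the proof is independent of theirs. It also answers, for trees with few leaves, the question of Alon, Krivelevich, and Sudakov on spanning trees in $(n,d,\lambda)$-graphs.

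We then prove that if $d/\lambda$ is at least a large constant, then every edge-colouring of an $(n,d,\lambda)$-graph with colour classes of size at most $\mu d$, where $\mu>0$ is a small constant, admits rainbow copies of all of these graphs. The degree $d$ may be constant.

Finally, once $d$ is at least a large multiple of $\log n$, a uniform colouring with only $(1+\alpha)n$ colours a.a.s.\ admits a rainbow copy of any given one of them.
\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is {\em rainbow} if no colour is repeated on its edges. A colouring is {\em $b$-bounded} if no colour appears on more than $b$ edges. It is {\em $Q$-uniform} if the edges receive independent, uniformly random colours from a palette of size $Q$.

Aigner-Horev, Hefetz, and Lahiri~\cite{AHL} found rainbow almost-spanning trees of bounded degree in uniformly coloured sparse random graphs. To reach {\sl spanning} trees they added a dense graph, whose edges absorb the leftover vertices. Their two conjectures were confirmed by Katsamaktsis, Letzter, and Sgueglia~\cite{KLS}. The almost-spanning result rests on an embedding theorem for expanders due to Alon, Krivelevich, and Sudakov~\cite{AKS}. The question behind this paper is whether expansion alone, with no dense graph to help, can also complete the embedding.

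\medskip

An {\em $(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $\lambda$ in absolute value. Write $\Gamma(X)$ for the set of vertices outside $X$ with a neighbour in $X$. An $n$-vertex graph is a {\em $C$-expander} if
\begin{itemize}
\item[(E.1)] $|\Gamma(X)|\geq C|X|$ whenever $|X|<n/(2C)$; and
\item[(E.2)] any two disjoint sets of size at least $n/(2C)$ are joined by an edge.
\end{itemize}
By the expander mixing lemma, an $(n,d,\lambda)$-graph is a $C$-expander once $d/\lambda$ is large in terms of $C$.

Alon, Krivelevich, and Sudakov~\cite{AKS} asked whether $d/\lambda\geq C(\Delta)$ forces every spanning tree of maximum degree at most $\Delta$. Pavez-Sign\'e~\cite{PS} showed that it forces those with linearly many leaves. For the remaining trees one has to cover the host by paths with given ends and given lengths. Han and Yang~\cite{HY} achieved this in $C$-expanders with $C\geq\Delta^{5\sqrt{\log n}}$. Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP} achieved it in $(n,d,\lambda)$-graphs with $d/\lambda\geq C\log^3 n$, where they also found factors consisting of cycles of polylogarithmic length. See~\cite{Wang} for a recent account, and~\cite{CLZ,Mont} for random graphs.

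Two closely related theorems need only constant expansion. Dragani\'c, Krivelevich, and Nenadov~\cite{DKN} embed subdivisions with prescribed path lengths, but these are not spanning. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} proved that $C$-expanders are Hamiltonian; here the subgraph is spanning, but there is only one length to control.

The rainbow theory reflects this state of affairs. Aigner-Horev, Hefetz, and Person~\cite{AHP} find rainbow Hamilton cycles in boundedly coloured pseudorandom graphs of constant degree. In contrast, the results of Aigner-Horev, Hefetz, Person, and Trushkin~\cite{AHPT} on rainbow spanning trees inherit the factor $\Delta^{5\sqrt{\log n}}$ from~\cite{HY}.

\subsection{Our results}

A {\em thread} of an $n$-vertex graph $H$ is a path of length at least $\log^7 n$ whose internal vertices all have degree $2$ in $H$. Let $\cH(n,\Delta,\eps)$ consist of the $n$-vertex graphs of maximum degree at most $\Delta$ that have a family of threads with the following properties:
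\begin{itemize}
\item the threads meet only in common ends;
\item their total length is at least $\eps n$;
\item deleting their internal vertices leaves a forest, called the {\em core}.
\end{itemize}
Our first main result reads as follows.

\begin{theorem}\label{thm:main}
For every integer $\Delta\geq2$ and every $\eps\in(0,1]$, there exist integers $C$ and $n_0$ such that every $C$-expander $G$ on $n\geq n_0$ vertices contains every $H\in\cH(n,\Delta,\eps)$.

Moreover, one may prescribe distinct images for some vertices of the core, at most one from each component, provided that the set $S_*$ of these images satisfies $|S_*|\leq n/(2C)$ and
\begin{equation}\label{eq:roots}
|\Gamma(X)\sm S_*|\geq C|X|/2\qquad\text{whenever } |X|<n/(2C).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\Delta\geq2$ there exists a constant $C$ such that every sufficiently large $n$-vertex $C$-expander contains each of the following.
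\begin{itemize}
\item[\em(a)] Every $n$-vertex disjoint union of cycles of lengths greater than $1+\log^7n$.
\item[\em(b)] Every $n$-vertex graph obtained from a graph with degrees between $1$ and $\Delta$ by replacing each edge with a path of length at least $\log^7n$.
\item[\em(c)] Every $n$-vertex tree with maximum degree at most $\Delta$ and at most $n/(10\log^7n)$ leaves.
\item[\em(d)] Disjoint paths of lengths $\ell_1,\ldots,\ell_r$, the $i$th joining $a_i$ to $b_i$, whenever $\ell_i\geq\log^7n$, $\sum_i(\ell_i+1)=n$, and $S_*=\{a_1,b_1,\ldots,a_r,b_r\}$ is a set of $2r$ vertices satisfying~\eqref{eq:roots}.
\end{itemize}
\end{corollary}

\noindent
Indeed, all of these graphs lie in $\cH(n,\Delta,1/2)$. In~(a), each cycle less one edge is a thread. In~(c), there are at most $n/(5\log^7n)$ maximal paths with internal degrees $2$, so those that are not threads have total length at most $n/5$.

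Theorem~\ref{thm:main} does not settle the question of~\cite{AKS} for all trees, as it says nothing about trees without long threads. The exponent $7$ is not optimised. It cannot be taken below $1$, since there are $C$-expanders of logarithmic girth~\cite{LPS}. We expect that this is the only obstruction.

\begin{conjecture}
Theorem~\ref{thm:main} remains true if threads are only required to have length at least $K\log n$, for a sufficiently large constant $K$.
\end{conjecture}

We turn to coloured hosts. Let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ that form an edge. Call an $n$-vertex graph {\em $(d,\beta)$-pseudorandom} if all its degrees lie in $[d/2,2d]$ and
$$
\Big|e(X,Y)-\frac dn|X||Y|\Big|\leq\beta\sqrt{|X||Y|}
$$
for all vertex sets $X$ and $Y$. Every $(n,d,\lambda)$-graph is $(d,\lambda)$-pseudorandom.

\begin{theorem}\label{thm:bounded}
For every $\Delta\geq2$ and $\eps\in(0,1]$, there exists $\mu>0$ such that the following holds for all sufficiently large $n$. Every $\mu d$-bounded colouring of an $n$-vertex $(d,\mu d)$-pseudorandom graph admits a rainbow copy of every $H\in\cH(n,\Delta,\eps)$.
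\end{theorem}

\noindent
For Hamilton cycles this is contained in~\cite{AHP}, where resilience is proved as well.

The colourings in Theorem~\ref{thm:bounded} use at least $n/(4\mu)$ colours. Our last result shows that a random colouring needs only an asymptotically minimal palette.

\begin{proposition}\label{prop:uniform}
For every $\Delta\geq2$ and $\eps,\alpha\in(0,1]$, there exists $\mu>0$ such that the following holds. Let $G$ be an $n$-vertex $(d,\mu d)$-pseudorandom graph with $d\geq\mu^{-1}\log n$, and let $H\in\cH(n,\Delta,\eps)$. Then, a $\lceil(1+\alpha)n\rceil$-uniform colouring of $G$ a.a.s.\ admits a rainbow copy of $H$.
\end{proposition}

\section{Prescribed spanning graphs in expanders}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. Tree-embedding methods fill all but a small linear set $W$ of vertices. Two perfect matchings then cover $W$ by $|W|$ short paths whose ends lie in sets chosen in advance. We have no control over how these paths pair up their ends. A linking structure from~\cite{HMMP} can insert paths into the threads of $H$, but only if there are $O(n/\log^3n)$ of them and each is shorter than a thread.

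The main new ingredient, Lemma~\ref{lem:merge}, bridges this gap. It builds a small network that merges the paths into far fewer paths of controlled length, {\sl whatever the pairing turns out to be}. The network imitates random routing in a butterfly. As $G$ may have no short cycles, its switches are long paths, and they leave loose ends. These are so rare that a wasteful superconcentrator can collect them.

The tools are gathered in Section~\ref{sec:aux}, the network is built in Section~\ref{sec:merge}, and the proof is completed in Section~\ref{sec:proof}.

\subsection{Auxiliary results}\label{sec:aux}

Throughout this section, $D:=\Delta+12$, the integer $C$ is large in terms of $\Delta$ and $\eps$, and $n$ is large in terms of $C$. The graph $G$ is an $n$-vertex $C$-expander and $m:=\lceil n/(2C)\rceil$. Constants implicit in $O(\cdot)$ are absolute. Let $N(U)$ be the set of all vertices with a neighbour in $U$. By~(E.2),
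\begin{equation}\label{eq:large}
|N(U)|\geq n-2m\qquad\text{whenever }|U|\geq m.
\end{equation}

A {\em state} is a set $S\subseteq V(G)$ together with {\em capacities} $c:V(G)\to\{0,\ldots,D\}$ that equal $D$ outside $S$. It is {\em extendable} if
$$
f(U):=|N(U)\sm S|-\sum_{u\in U}c(u)\geq0\qquad\text{whenever }|U|\leq2m.
$$
The next lemma is a form of the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, together with Johannsen's observation that it can be reversed (see~\cite{DKN,Mont}). We include the short proof.

\begin{lemma}\label{lem:FP}
Let $(S,c)$ be extendable and let $v\in S$.
\begin{itemize}
\item[\em(a)] If $|S|\leq n-(2D+3)m$ and $c(v)\geq1$, then there is a vertex $w\in N(v)\sm S$ such that adding $w$ to $S$ and lowering $c(v)$ by $1$ gives an extendable state.
\item[\em(b)] If $w\in S\cap N(v)$, $c(w)=D$, and $c(v)<D$, then removing $w$ from $S$ and raising $c(v)$ by $1$ gives an extendable state.
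\end{itemize}
\end{lemma}

\begin{proof}
(a) Call $U$ {\em tight} if $|U|\leq2m$ and $f(U)=0$. By~\eqref{eq:large}, tight sets have size less than $m$. As $f$ is submodular, the union of two tight sets is tight. Let $U^*$ be the union of all tight sets not containing $v$. Since $f(U^*\cup\{v\})\geq0$, there is a vertex $w\in N(v)\sm(S\cup N(U^*))$. The operation lowers $f(U)$ only if $w\in N(U)$ and $v\notin U$, and then only by $1$. No such $U$ is tight.

(b) If $v\in U$, then $w\in N(U)$. Hence no value of $f$ decreases.
\end{proof}

In~(a) we call $w$ a {\em child} of $v$. From now on all states are extendable, and they change only through Lemma~\ref{lem:FP}. Thus we may {\em grow} trees from vertices of $S$, and {\em prune} them by repeatedly removing childless vertices. When a tree needs a {\em new root}, we take a child of the previous new root and ignore the connecting edge. The first new root is a child of an arbitrary vertex of $S$.

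Apart from such a root, no vertex will ever keep more than $\Delta+8$ children; this is checked in Section~\ref{sec:proof}. So every vertex has capacity at least $3$ between operations, and we do not repeat this assumption in the lemmas below.

\begin{lemma}\label{lem:connect}
The following operations can be performed, provided that the resulting set $S$ has size at most $n-(2D+11)m$.
\begin{itemize}
\item[\em(a)] Given disjoint sets $A,B\subseteq S$ of size $k$, join $A$ to $B$ by $k$ disjoint paths, each of odd length at most $2\log_2n+3$, adding $O(k\log(2n/k))$ vertices to $S$.
\item[\em(b)] Given distinct $a,b\in S$ and an integer $\ell\geq2\log_2n+3$, join $a$ to $b$ by a path of length $\ell$.
\end{itemize}
In both cases the vertices added to $S$ are exactly the internal vertices of the paths, and each vertex of the paths gains at most one child.
\end{lemma}

\begin{proof}
(a) Suppose that $j$ vertices of $A$ and $j$ vertices of $B$ are still unused. From each of them grow a complete binary tree of depth $h_j:=\max\{0,\lceil\log_2(m/j)\rceil\}$. This adds fewer than $8m$ vertices, and each side has at least $m$ vertices at depth $h_j$. By~(E.2), an edge joins these two sets, and it completes a path of length $2h_j+1$. Prune the rest of the trees and repeat. In total we add $\sum_{j\leq k}2h_j=O(k\log(2n/k))$ vertices.

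(b) Grow a path of length $\ell-2h_1-1$ from $a$, and join its end to $b$ as in~(a).
\end{proof}

Note that Part~(a) does not prescribe which vertex of $A$ is joined to which vertex of $B$. This is what keeps the paths short on average.

The next lemma supplies the initial state. Since the degrees of $G$ are uncontrolled, we argue deterministically. Set $k_0:=46Dm$.

\begin{lemma}\label{lem:start}
Let $S_*$ be as in Theorem~\ref{thm:main}. There are disjoint sets $Y_1,Y_2\subseteq V(G)\sm S_*$ of size $k_0$ such that $|N(U)\cap Y_i|\geq|U|$ whenever $|U|\leq m$ and $i\in\{1,2\}$, and such that $S_*\cup Y_1\cup Y_2$, with all capacities equal to $D$, is extendable.
\end{lemma}

\begin{proof}
Let $a:=2D$, and fix disjoint sets $X_1,X_2,X_3\subseteq V(G)\sm S_*$ of size $20am$. We maintain a set $B$ and a set $Q\subseteq V(G)\sm S_*$ that can be partitioned into sets $Q_b\subseteq N(b)$ of size $3a$, one for each $b\in B$. Both are initially empty.

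Suppose that $|B|<3m$ and that, for some $i$, there is a set $U\subseteq V(G)\sm B$ with $1\leq|U|\leq m$ and
$$
|(N(U)\cap X_i)\sm Q|<a|U|.
$$
Add $U$ to $B$ and enlarge $Q$ accordingly. This is possible by Hall's theorem. Indeed, by~\eqref{eq:roots} and~\eqref{eq:large}, every set $B'$ of size at most $4m$ has at least $3a|B'|$ neighbours outside $S_*$, and augmenting a matching never unmatches a vertex.

Suppose that $|B|$ reaches $3m$. At that moment $|B|<4m$, and some index $i$ is responsible for a set $B_i\subseteq B$ of size at least $m$. Before the last enlargement we had $|Q|<9am$. Therefore $|N(B_i)\cap X_i|<4am+9am<|X_i|-2m$, contradicting~\eqref{eq:large}. So the process ends with $|B|<3m$ and with no such set $U$ left.

Split every $Q_b$ into three parts of size $a$. Let $Z_i$ consist of $X_i\sm Q$ and the $i$th part of every $Q_b$. The sets $Z_1,Z_2,Z_3$ are disjoint and have size at most $23am=k_0$. For $|U|\leq m$ we have
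$$
|N(U)\cap Z_i|\geq a\max\{|U\cap B|,|U\sm B|\}\geq D|U|.
$$
Enlarge $Z_1$ and $Z_2$ to disjoint sets $Y_1$ and $Y_2$ of size $k_0$ that avoid $Z_3\cup S_*$. Extendability follows by considering $Z_3$ if $|U|\leq m$, and from~\eqref{eq:large} otherwise.
\end{proof}

The following structure is a matching version of a superconcentrator, in the sense of Valiant~\cite{Valiant}.

\begin{lemma}\label{lem:super}
Let $|S|\leq n/2$, and let $Z,Y\subseteq S$ be disjoint sets of size $M$, where $1\leq M\leq m/200$. One can add to $S$ two disjoint sets $Z^*,Y^*$ of the same size $O(\sqrt{nM}\log(n/M))$ with the following property. For all $Z'\subseteq Z$ and $Y'\subseteq Y$ with $|Z'|=|Y'|$, there is a perfect matching between $Z'\cup Z^*$ and $Y'\cup Y^*$ having no edge between $Z'$ and $Y'$.
\end{lemma}

\begin{proof}
The new vertices are partitioned into {\em dominoes}. A domino is an edge $yz$ with $y\in Y^*$ and $z\in Z^*$. A {\em chain} is a path of the form
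$$
z_0,\;y_1z_1,\;\ldots,\;y_jz_j,\;y_{j+1},
$$
where $j\geq1$, $z_0\in Z$, $y_{j+1}\in Y$, and each $y_iz_i$ is a domino. It suffices to join any $Z'$ to any $Y'$ of the same size by $|Z'|$ disjoint chains. We then use the edges $z_iy_{i+1}$ along the chains and match all other dominoes internally.

\medskip\noindent{\bf Hubs.}
Create $100M$ dominoes $y_rz_r$, called {\em hubs}, each from a new root $y_r$. Let $h:=\lceil\log_2(2m/M)\rceil$. From $z_r$ grow a binary {\em out-tree} of dominoes of depth $h$: each vertex of type $z$ above the last level has two children of type $y$, and each of these has one child of type $z$, its partner. The $2^h$ leaves have type $z$. Symmetrically, grow an {\em in-tree} from $y_r$, whose $2^h$ leaves have type $y$. Altogether this adds at most $4000m$ vertices.

Retain each leaf independently with probability $p:=\sqrt{200M/m}$. Let $J$ be the digraph on the hubs having an arc $rr'$ whenever a retained leaf of the out-tree of $r$ is adjacent to a retained leaf of the in-tree of $r'$.

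Let $U,U'$ be disjoint sets of $M$ hubs. The out-trees of $U$ have at least $2m$ leaves, and so do the in-trees of $U'$. By~(E.2), there is a matching of size $m$ between these sets of leaves. Hence $J$ has no arc from $U$ to $U'$ with probability at most $e^{-p^2m}=e^{-200M}$. There are at most $4^{100M}$ such pairs, and the expected number of retained leaves is at most $800mp$. We may therefore fix an outcome with $O(\sqrt{mM})$ retained leaves in which
\begin{equation}\label{eq:joined}
J\text{ has an arc from $U$ to $U'$, for all disjoint sets $U,U'$ of $M$ hubs.}
\end{equation}
Prune every domino, other than the hubs, that does not lie on a path from a hub to a retained leaf. This leaves $O(h\sqrt{mM})$ vertices.

\medskip\noindent{\bf Terminals.}
Split the hubs into a set $T$ of size $10M$ and a set $I$ of size $90M$. Start with $B^+=B^-=\emptyset$ and write $B=B^+\cup B^-$. As long as there is a set $U$ of hubs outside $B$, with $1\leq|U|\leq M$, having fewer than $|U|$ out-neighbours in $I\sm(B\cup U)$, add it to $B^+$. Do the same for in-neighbours and $B^-$.

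Neither set ever reaches size $M$. Indeed, suppose that $B^+$ does so first. Then $|B|<3M$, and $B^+$ has fewer than $2M$ out-neighbours in $I\sm B$, contradicting~\eqref{eq:joined}. The case of $B^-$ is symmetric. When the process ends, choose disjoint sets $P,Q\subseteq T\sm B$ of size $M$.

We claim that any $P'\subseteq P$ and $Q'\subseteq Q$ of the same size $j$ are joined by $j$ disjoint directed paths in $J-B$. Otherwise, by Menger's theorem, a set $K$ of fewer than $j$ hubs separates them. In $J-B-K$, let $U$ be the set reachable from $P'\sm K$, and let $U'$ be the set from which $Q'\sm K$ is reachable. These sets are non-empty and disjoint, and no arc leads from $U$ to $U'$. By~\eqref{eq:joined} and symmetry, we may assume that $|U|<M$. All out-neighbours of $U$ in $I\sm(B\cup U)$ lie in $K$, so $|K\cap I|\geq|U|$. But then
$$
j=|P'|\leq|U|+|K\cap T|\leq|K|,
$$
a contradiction.

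Finally, use Lemma~\ref{lem:connect}(a) to join $Z$ to $\{y_r:r\in P\}$, and to join $\{z_r:r\in Q\}$ to $Y$. These paths have odd length, so their interiors split into dominoes, oriented from $Z$ towards $Y$. The sets $Z'$ and $Y'$ determine sets $P'$ and $Q'$. Disjoint paths from $P'$ to $Q'$ in $J$ lift, through the trees and the connecting paths, to the required chains.
\end{proof}

We use the following form of the Lov\'asz local lemma.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each event $E$ being determined by a set $\mathrm{var}(E)$ of variables from an independent family. Let $0<\xi\leq1/2$. If
$$
\sum_{E:\,v\in\mathrm{var}(E)}\Pr(E)\,e^{2\xi|\mathrm{var}(E)|}\leq\xi
$$
for every variable $v$, then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Apply the general local lemma~\cite{AS} with $x_E:=\Pr(E)e^{2\xi|\mathrm{var}(E)|}$. Since $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$, the product of $1-x_F$ over the events $F$ sharing a variable with $E$ is at least $e^{-2\xi|\mathrm{var}(E)|}$.
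\end{proof}

Our last tool is the graph that Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e derived from sorting networks.

\begin{proposition}\label{prop:sort}{\em\cite[Proposition~4.4]{HMMP}}
There is an absolute constant $K_0$ such that, for all integers $k,j\geq2$ and $u\geq K_0j^2\log k$, there is a graph $\mathcal L$ of maximum degree at most $4$ with disjoint vertex sets $O$ and $I$ of size $k$, satisfying the following.
\begin{itemize}
\item[\em(a)] $\mathcal L$ is obtained from the edgeless graph on $O\cup I$ by successively adding paths of lengths between $j$ and $4j$, each having new internal vertices and at least one end that is already present.
\item[\em(b)] For every bijection $\phi:O\to I$, the vertex set of $\mathcal L$ can be partitioned into $k$ paths on $u$ vertices each, joining every $o\in O$ to $\phi(o)$.
\end{itemize}
\end{proposition}

\subsection{Merging paths}\label{sec:merge}

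For disjoint sets $A$ and $B$ of equal size, an {\em $(A,B)$-system} is a family of $|A|$ disjoint paths in $G$, each directed from a vertex of $A$ to a vertex of $B$. In the next lemma, the sets $X$, $A'$, and $B'$ are fixed before the system $\cP$ is revealed.

\begin{lemma}\label{lem:merge}
Let $|S|\leq n/4$, let $A,B\subseteq S$ be disjoint sets of size $k$, and suppose that $s:=n/k$ satisfies $\sqrt C\leq s\leq\log^4n$. One can add to $S$ a set $X$ of at most $k\log^3s$ vertices, and choose disjoint sets $A',B'\subseteq A\cup B\cup X$ with $|A'|=|B'|\leq ks^{-1/10}$, such that the following holds.

Let $\ell\geq\log n$, and let $\cP$ be any $(A,B)$-system that avoids $X$ and whose paths have at most $\ell$ vertices each. Then, $V(\cP)\cup X$ is the vertex set of an $(A',B')$-system whose paths have at most $s^{1/9}\ell$ vertices each.
\end{lemma}

\begin{proof}
Let $g$ be the power of $2$ with $4s^{1/10}\leq g<8s^{1/10}$, and set
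$$
t:=\lceil32\log_2s\rceil,\qquad L:=2\lceil s^2\rceil,\qquad R:=\lceil g\log^2s\rceil,\qquad \Lambda:=Rt.
$$
As $s$ is large, we have $L\leq3s^2$ and $\Lambda\leq s$. The elements of $\{0,1\}^t$ are called {\em labels}. Declare an arbitrary set of $2^t/g$ labels to be {\em terminal}.

Let $w=\kappa L2^t$, where $\kappa$ is the largest integer for which $w_0:=(1-1/g)w\leq k$. Since $s\leq\log^4n$, we have $L2^t\leq k/g$. Hence $k-k/g\leq w_0\leq k$ and $k/2\leq w\leq2k$.

\medskip\noindent{\bf The network.}
A {\em switch} is a path $y_1z_1y_2z_2\ldots y_Lz_L$, grown from a new root. We create $t$ {\em layers} of switches. Layer $i$ contains $2\kappa$ switches for every unordered pair $\{x,x'\}$ of labels that differ exactly in coordinate $i$. In such a switch, $y_j$ and $z_j$ are labelled $x$ for odd $j$, and $x'$ for even $j$. Thus, in every layer, every label is carried by $\kappa L$ vertices of type $y$ and $\kappa L$ vertices of type $z$.

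Fix sets $A_0\subseteq A$ and $B_0\subseteq B$ of size $w_0$. Using Lemma~\ref{lem:connect}(a), add directed paths, called {\em connectors}, as follows:
\begin{itemize}
\item from $B_0$ to the vertices of type $z$ in layer $1$ with non-terminal labels;
\item for every $i<t$ and every label $x$, from the vertices of type $y$ and label $x$ in layer $i$ to the vertices of type $z$ and label $x$ in layer $i+1$;
\item from the vertices of type $y$ in layer $t$ with non-terminal labels to $A_0$.
\end{itemize}
Every application joins sets of size at least $k/2^{t+1}$. So the switches and the connectors have $O(kt(t+\log s))=O(k\log^2s)$ vertices in total.

There are $M:=tw/L$ switches, and $n/(6s^3)\leq M\leq tn/s^3\leq m/200$. Apply Lemma~\ref{lem:super}, where $Z$ consists of their vertices $z_L$ and $Y$ consists of their vertices $y_1$. It gives sets $Z^*$ and $Y^*$ of size $O(k\sqrt{t/s}\,\log s)\leq k/g$.

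Let $X$ be the set of all vertices added. Let $A'$ consist of $A\sm A_0$, of $Z^*$, and of the vertices of type $z$ in layer $1$ with terminal labels. Let $B'$ consist of $B\sm B_0$, of $Y^*$, and of the vertices of type $y$ in layer $t$ with terminal labels. Then $|X|\leq k\log^3s$ and $|A'|=|B'|\leq4k/g\leq ks^{-1/10}$.

\medskip\noindent{\bf Setting the switches.}
Now fix $\cP$. A switch in {\em mode} $0$ contributes the arcs $z_j\to y_j$ for all $j\leq L$; these preserve the label. A switch in mode $1$ contributes the arcs $z_j\to y_{j+1}$ for all $j<L$; in layer $i$, these flip coordinate $i$ of the label. In mode $1$, the vertices $z_L$ and $y_1$ are {\em loose}.

Given modes for all switches, let $Z'$ and $Y'$ be the sets of loose vertices of the two types. They have equal size. Take the matching from Lemma~\ref{lem:super}, directed from $Z'\cup Z^*$ to $Y'\cup Y^*$, together with the arcs of the switches, the connectors, and $\cP$.

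This gives a digraph on $V(\cP)\cup X$ in which all in-degrees and out-degrees equal $1$, except that $A'$ has in-degree $0$ and $B'$ has out-degree $0$. It is therefore the disjoint union of an $(A',B')$-system and some cycles. A loose vertex of type $z$ is followed by a vertex of $Y^*\subseteq B'$, so its path ends there.

Call the vertices of type $z$ in the switches {\em positions}. Every cycle of the digraph contains a position. For a position $z$ and $b\in\{0,1\}$, let $\sigma_b(z)$ be the next position met after $z$ when the switch of $z$ is in mode $b$. It is undefined if the path ends first. The partial maps $\sigma_0$ and $\sigma_1$ are injective, do not depend on the modes of other switches, and advance the layer by $1$ modulo $t$. Hence all row and column sums of the matrix
$$
\Pi(z,z'):=\tfrac12\,\big|\{b\in\{0,1\}:\sigma_b(z)=z'\}\big|
$$
are at most $1$.

\begin{claim}\label{cl:walk}
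Let $q\geq0$ be an integer.
\begin{itemize}
\item[\em(a)] If $q\geq t/2$, then every entry of $\Pi^q$ is at most $2^{-t/4}$.
\item[\em(b)] Every row sum and every column sum of $\Pi^q$ is at most $(1-1/g)^{\lfloor q/t\rfloor-1}$.
\end{itemize}
\end{claim}

\begin{proof}
Consider $j$ consecutive steps, taken in layers $i,i+1,\ldots,i+j-1\leq t$. The final position determines the last vertex of type $y$ visited in a switch. The label of that vertex is the initial label, with the $j$ modes added to coordinates $i,\ldots,i+j-1$. So the initial and final positions determine the modes, and the corresponding entries of $\Pi^j$ are at most $2^{-j}$. Any $q\geq t/2$ steps contain such a run with $j\geq t/4$. Multiplying by $\Pi$ on either side does not increase the largest entry, and~(a) follows.

For~(b), we may assume that $q\geq t$. Let $\Pi_0$ be the restriction of $\Pi^t$ to the positions in layer $1$ with non-terminal labels. These are the only positions in layer $1$ that a step can reach. Given the initial position, distinct sequences of $t$ modes yield distinct labels in layer $t$, and these labels must be non-terminal. Given the final position, distinct sequences yield distinct initial labels, which are non-terminal. So the row and column sums of $\Pi_0$ are at most $1-1/g$. Every walk reaches layer $1$ after between $1$ and $t$ steps. Hence, for each initial layer, the corresponding block of $\Pi^q$ contains $\Pi_0^{\lfloor q/t\rfloor-1}$ as a factor, the other factors being blocks of powers of $\Pi$.
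\end{proof}

Choose the modes independently and uniformly at random. A {\em trail} of length $q\geq1$ consists of positions $z^1,\ldots,z^{q+1}$ and bits $b_1,\ldots,b_q$ such that $z^{i+1}=\sigma_{b_i}(z^i)$ for all $i\leq q$, and $z^1,\ldots,z^q$ lie in distinct switches. The trail {\em occurs} if these switches are in modes $b_1,\ldots,b_q$, which has probability $2^{-q}$. Call it {\em long} if $q=\Lambda$. Call it {\em closed} if $q\leq\Lambda$ and $z^{q+1}$ lies in the same switch as $z^1$; in that case $q\geq t$.

Fix a switch $\tau$. We sum the probabilities of the long and closed trails having $z^i\in\tau$ for some $i\leq q$. Split such a trail at $z^i$ into parts of lengths $i-1$ and $q-i+1$.

For long trails, there are at most $L\Lambda$ choices of $z^i$ and $i$, and one of the parts has length at least $Rt/2$. By Claim~\ref{cl:walk}(b), long trails contribute at most
$$
L\Lambda\,(1-1/g)^{R/2-2}\leq3s^3e^{1-(\log^2s)/2}.
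$$

For closed trails, there are at most $L\Lambda^2$ choices of $z^i$, $i$, and $q$. Each choice contributes at most
$$
\sum\Pi^{i-1}(z^1,z^i)\,\Pi^{q-i+1}(z^i,z^{q+1}),
$$
where the sum is over pairs $z^1,z^{q+1}$ in a common switch. One of the two exponents is at least $t/2$. Bound that factor by Claim~\ref{cl:walk}(a), and note that its free end has $L$ choices once the other free end is fixed. The other factor sums to at most $1$. Hence closed trails contribute at most $L^2\Lambda^22^{-t/4}\leq9s^{-2}$.

The two contributions add up to less than $1/(2e\Lambda)$. By Lemma~\ref{lem:LLL} with $\xi=1/(2\Lambda)$, there is a choice of modes for which no long or closed trail occurs. Fix such a choice.

Suppose that we can follow the digraph through $\Lambda+1$ consecutive positions, repetitions allowed. If some switch is visited twice, then a closest pair of such visits gives a closed trail that occurs. Otherwise, a long trail occurs. Both are impossible, so there are no cycles and every path contains at most $\Lambda$ positions.

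Consecutive members of $\cP$ along a path are separated by $t$ positions. So each path contains at most $R+1$ members of $\cP$, and it has $O(\Lambda\log n)$ further vertices. Since $\ell\geq\log n$ and $\Lambda=O(s^{1/10}\log^3s)$, it has at most $s^{1/9}\ell$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $H\in\cH(n,\Delta,\eps)$ and let $S_*$ be the (possibly empty) set of prescribed images. Begin with the state given by Lemma~\ref{lem:start}.

\medskip\noindent{\bf Building the networks.}
Set $A_0:=Y_1$ and $B_0:=Y_2$. Given $A_j$ and $B_j$, write $k_j:=|A_j|$ and $s_j:=n/k_j$. Note that $s_0\geq C/(24D)\geq\sqrt C$. As long as $s_j\leq\log^4n$, apply Lemma~\ref{lem:merge} to $A_j$ and $B_j$ to obtain $A_{j+1}$ and $B_{j+1}$. Since $s_{j+1}\geq s_j^{11/10}$, this stops at some index $J$, and
\begin{equation}\label{eq:product}
k_J<\frac n{\log^4n},\qquad\prod_{j<J}s_j^{1/9}\leq(\log^4n)^{11/9}\leq\log^5n.
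\end{equation}
Let $\Sigma$ consist of $Y_1$, $Y_2$, and all vertices added so far. As $C$ is large,
\begin{equation}\label{eq:sigma}
|\Sigma|+k_0\leq3k_0+n\sum_{j<J}\frac{\log^3s_j}{s_j}\leq\frac{\eps n}{10}.
\end{equation}
The same estimate shows that $|S|\leq n/4$ in each application of the lemma.

\medskip\noindent{\bf Choosing the gaps.}
Set $j_0:=\lceil2\log_2n+3\rceil$ and $\ell_0:=\lceil\log^7n\rceil$, and let
$$
u:=\lceil (K_0+1)j_0^2\log n\rceil,\qquad M:=\Big\lceil\frac{\eps n}{2\ell_0}\Big\rceil,\qquad F:=2\Big\lceil\frac n{\log^{7/2}n}\Big\rceil,\qquad k:=k_J+F+M.
$$
Thus $u=\Theta(\log^3n)$. Define
$$
\Omega:=|\Sigma|+k_0+\frac{5F}2+k(u-2).
$$
By~\eqref{eq:product} and~\eqref{eq:sigma}, we have $\Omega\leq\eps n/5$. Write $\Omega=p_1+\cdots+p_M$, where the integers $p_i$ differ by at most $1$. Then $p_i\leq\ell_0/2$.

Cut the threads of $H$ into segments with lengths in $[\ell_0,2\ell_0)$. There are at least $M$ segments. For $i\in[M]$, choose a subpath with $p_i$ internal vertices in the interior of the $i$th segment, and call it the $i$th {\em gap}. The gaps are vertex-disjoint. Let $H'$ be obtained from $H$ by deleting their internal vertices.

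\medskip\noindent{\bf Embedding all but the gaps.}
The graph $H'$ consists of a forest together with those threads that contain no gap. Grow each component of this forest from its prescribed image, if it has one, and from a new root otherwise. Add the remaining threads by Lemma~\ref{lem:connect}(b). We identify $H'$ with its image.

Next, grow $F/2$ paths on two vertices and $F/2$ paths on three vertices from new roots. Call these paths {\em fillers}. Give every filler and every gap a direction. Let $O$ consist of $B_J$, the last vertices of the fillers, and the first vertices of the gaps. Let $I$ consist of $A_J$, the first vertices of the fillers, and the last vertices of the gaps. These are disjoint sets of size $k$.

Embed the graph $\mathcal L$ of Proposition~\ref{prop:sort}, with parameters $k$, $j_0$, and $u$, on these two sets. This is done path by path, using Lemma~\ref{lem:connect}(b) if both ends are present, and Lemma~\ref{lem:FP}(a) otherwise. It adds $k(u-2)$ vertices. At the end,
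$$
|S|=|\Sigma|+(n-\Omega)+\frac{5F}2+k(u-2)=n-k_0.
$$
Since $k_0\geq(2D+11)m$, there was room for every operation.

We also check the capacities, disregarding new roots. A vertex created in Lemma~\ref{lem:merge} keeps at most four children there. Afterwards it serves at most once more, either as an end of a connector or as a vertex of $\mathcal L$, and so it gains at most four more. The same bound holds for $Y_1\cup Y_2$ and for the fillers. A vertex of $H'$ has at most $\Delta+4$ children, and any other vertex of $\mathcal L$ has at most four. So no vertex keeps more than $\Delta+8$ children, as promised.

\medskip\noindent{\bf Covering the leftover vertices.}
Let $W:=V(G)\sm S$, so that $|W|=k_0$. We claim that for $i\in\{1,2\}$ there is a perfect matching between $Y_i$ and $W$. Suppose that $U\subseteq Y_i$ has fewer than $|U|$ neighbours in $W$. Extendability and the positivity of the capacities imply that $|U|>m$. By~(E.2), the non-empty set $W':=W\sm N(U)$ has size less than $m$. Lemma~\ref{lem:start} now gives
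$$
|W'|\leq|N(W')\cap Y_i|\leq k_0-|U|<|W'|,
$$
a contradiction. So Hall's condition holds.

The two matchings form an $(A_0,B_0)$-system on $Y_1\cup Y_2\cup W$ whose paths have three vertices. Pass it through the $J$ networks in turn, starting with $\ell=\log n$. By Lemma~\ref{lem:merge} and~\eqref{eq:product}, we obtain an $(A_J,B_J)$-system $\cP$ with vertex set $\Sigma\cup W$ whose paths have at most $\log^6n$ vertices each.

\medskip\noindent{\bf Filling the gaps.}
An {\em item} is a filler or a member of $\cP$. Its {\em weight} is its number of vertices plus $u-2$. Thus half of the fillers have weight $u$, and half have weight $u+1$. We distribute the items among the gaps so that the $i$th gap receives total weight exactly $p_i-(u-2)$.

First assign the members of $\cP$ one at a time, each to a gap of least current weight. Let $r_i$ be the weight that the $i$th gap still needs. The numbers $r_i$ differ by at most $2\log^6n$, and the definition of $\Omega$ gives
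$$
\sum_{i=1}^Mr_i=F\Big(u+\frac12\Big).
$$
Their average is therefore at least $\log^{13/2}n$, and so $r_i\geq u(u+1)$ for every $i$. Hence each interval $[r_i/(u+1),\,r_i/u]$ contains an integer. Since $F\geq(2u+2)M$, we also have
$$
\sum_i\Big\lceil\frac{r_i}{u+1}\Big\rceil\leq F-\frac F{2u+2}+M\leq F\leq F+\frac F{2u}-M\leq\sum_i\Big\lfloor\frac{r_i}u\Big\rfloor.
$$
So there are integers $f_i\in[r_i/(u+1),\,r_i/u]$ with sum $F$. Give the $i$th gap $f_i$ fillers, of which $r_i-f_iu\in[0,f_i]$ have weight $u+1$. These have total weight $r_i$. Since $\sum_i(r_i-f_iu)=F/2$, every filler is used exactly once.

List the items of each gap in any order, and define $\phi:O\to I$ as follows. The first vertex of a gap is mapped to the first vertex of its first item. The last vertex of an item is mapped to the first vertex of the next item or, if there is none, to the last vertex of the gap. This is a bijection.

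By Proposition~\ref{prop:sort}(b), the corresponding paths in $\mathcal L$ and the items together form disjoint paths joining the ends of the gaps. The $i$th of these has exactly $p_i$ internal vertices. Together with $H'$, they form a copy of $H$. \qed

\section{Rainbow spanning graphs under bounded colourings}

In this section, we prove Theorem~\ref{thm:bounded}. Note first that if $C\geq2$ and $\eta\leq1/(10C)$, then a large $n$-vertex graph is a $C$-expander provided that
\begin{itemize}
\item[(X.1)] $|\Gamma(X)|\geq C|X|$ whenever $|X|\leq\eta n$; and
\item[(X.2)] any two disjoint sets of size $\lceil\eta n\rceil$ are joined by an edge.
\end{itemize}
Indeed, if $\eta n<|X|<n/(2C)$, then (X.2) gives $|\Gamma(X)|\geq n-|X|-\lceil\eta n\rceil\geq n/2$.

Theorem~\ref{thm:bounded} follows at once from Theorem~\ref{thm:main} and the next lemma. The idea of extracting a sparse rainbow subgraph by the local lemma, with connected dense subgraphs as bad events, is taken from~\cite{AHP}.

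\begin{lemma}
For every integer $C\geq2$ there exists $\mu>0$ such that, for all sufficiently large $n$, every $\mu d$-bounded colouring of an $n$-vertex $(d,\mu d)$-pseudorandom graph $G$ admits a rainbow spanning subgraph that is a $C$-expander.
\end{lemma}

\begin{proof}
Set
$$
k:=2(C+1),\qquad\gamma:=\frac1{1000k^2},\qquad\eta:=\frac\gamma{C+1},\qquad k':=\Big\lceil\frac{16}{\eta^2}\Big\rceil,\qquad\xi:=\frac\eta{16},
$$
and let $\mu$ be small in terms of these. Every vertex makes $k$ {\em primary} and $k'$ {\em secondary} picks, each being an independent, uniformly random incident edge. A pick takes any given value with probability at most $2/d$. We describe three kinds of bad events, and show that each kind contributes at most $\xi/3$ to the sum in Lemma~\ref{lem:LLL}.

\begin{description}
\item[Type I:] Two picks have the same colour. The events involving a given pick have total probability at most $4(k+k')\mu$, and each involves two variables.

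\item[Type II:] Some $2z$ specified primary picks take specified values, which form a connected multigraph on $z\leq\gamma n$ vertices. A vertex lies in at most $(2ed)^{z-1}$ subtrees of $G$ on $z$ vertices. Each edge of such a tree can be supplied by $2k$ primary picks. The vertex set $Z$ of the tree satisfies $e(Z,Z)\leq dz(z/n+\mu)$. So, for given $z$, the events involving a given pick have total probability at most
$$
(2ed)^{z-1}\Big(\frac{4k}d\Big)^{z-1}\frac{\big(2kz(z/n+\mu)\big)^{z+1}}{(z+1)!}\leq\big(16e^2k^2(z/n+\mu)\big)^{z+1}.
$$
Their contribution is thus at most $\sum_{z\leq\gamma n}\big(240k^2(z/n+\mu)\big)^{z+1}$. The base is always less than $1/2$, and for $z\leq\sqrt n$ it is at most $240k^2(n^{-1/2}+\mu)$. Hence the sum is at most $\xi/3$.

\item[Type III:] For disjoint sets $U,U'$ of size $w:=\lceil\eta n\rceil$, no secondary pick made in $U$ leads to $U'$. Since $e(U,U')\geq d\eta w/2$, this has probability at most $e^{-k'\eta w/4}$. The event involves $k'w$ variables. So all such events contribute at most $4^ne^{-k'\eta w/8}\leq4^ne^{-2n}=o(1)$.
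\end{description}

Fix an outcome in which no bad event occurs. The picked edges form a rainbow graph satisfying~(X.2). Suppose that a set $X$ violates~(X.1) in this graph. Then $Z:=X\cup\Gamma(X)$ has at most $\gamma n$ vertices and spans at least $k|X|\geq2|Z|$ primary picks. Some component of the multigraph of these picks has at least twice as many edges as vertices. This yields an event of Type~II, a contradiction.
\end{proof}

\section{Rainbow spanning graphs under uniform colourings}

In this section, we prove Proposition~\ref{prop:uniform}. Let $G_\rho$ be obtained from $G$ by retaining each edge independently with probability $\rho$. We use the following version of McDiarmid's coupling, due to Ferber and Krivelevich~\cite{FK}.

\begin{lemma}\label{lem:coupling}
Let $Q>e(H)$ and $\rho:=1-e(H)/Q$. A $Q$-uniform colouring of $G$ admits a rainbow copy of $H$ with probability at least $\Pr(G_\rho\text{ contains }H)$.
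\end{lemma}

\begin{proof}
Start from $G_\rho$, with its edges uncoloured. Go through the edges of $G$ one at a time, making each one present and giving it a random colour. Call a copy of $H$ good if its coloured edges have distinct colours. Condition on all edges but the current one. The step matters only if some copy through the current edge is otherwise good, while no good copy avoids this edge. In that case a good copy exists with probability $\rho$ before the step, and with probability at least $1-e(H)/Q=\rho$ after it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
The core of $H$ is a forest and there are $o(n)$ threads, so $e(H)\leq(1+o(1))n$. For $Q=\lceil(1+\alpha)n\rceil$ we therefore have $\rho\geq\alpha/3$ in Lemma~\ref{lem:coupling}. Let $C$ be given by Theorem~\ref{thm:main}, set $\eta:=1/(10(C+1))$, and let $\mu$ be small. It suffices to show that $G_\rho$ a.a.s.\ satisfies (X.1) and~(X.2).

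Let $X\subseteq Z$, where $|X|=x\leq\eta n$ and $|Z|=(C+1)x$. Then $e(X,Z)\leq dx/5$, so at least $3dx/10$ edges of $G$ join $X$ to $V(G)\sm Z$. Hence (X.1) fails with probability at most
$$
\sum_{x\geq1}n^{(C+1)x}e^{-3\rho dx/10}=o(1),
$$
where we used $d\geq\mu^{-1}\log n$. Any two disjoint sets of size $\lceil\eta n\rceil$ are joined by at least $\eta^2dn/2$ edges of $G$. So (X.2) fails with probability at most $4^ne^{-\rho\eta^2dn/2}=o(1)$.
\end{proof}

\end{document}
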